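# Folkman's colouring theorem: halving the bound, and a sharp local form

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph is *k-near-bipartite* if every $n$-vertex subgraph has an independent set of size at least $(n-k)/2$. Folkman proved that such graphs satisfy $\chi\le k+2$. We prove that $\chi\le (k+\omega)/2+9$, where $\omega$ is the clique number. We also prove that $\chi$ exceeds the largest chromatic number of a subgraph on at most $k$ vertices by only $O(\log\log k)$, and that this error term is optimal up to a constant factor. In particular, the largest chromatic number of a triangle-free $k$-near-bipartite graph is $\Theta(\sqrt{k/\log k})$.

## 1. Introduction

Graphs are finite and simple, and $\log$ has base 2. For $U\subseteq V(G)$, write $\alpha(U)$ and $\chi(U)$ for the independence number and chromatic number of $G[U]$. Put
$$\rho(U)=|U|-2\alpha(U),\qquad d(G)=\max_{U\subseteq V(G)}\rho(U).$$
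The empty set is allowed, so $d(G)\ge0$. For an integer $k\ge0$, the graph $G$ is $k$-near-bipartite exactly when $d(G)\le k$.

### Previous results

Answering a question of Erdős and Hajnal, Folkman [7] proved the following. Bonamy et al. [3] later gave a short proof.

**Folkman's theorem.** *Every $k$-near-bipartite graph $G$ satisfies $\chi(G)\le k+2$.*

The clique $K_{k+2}$ attains this bound. The authors of [3] refute several natural strengthenings. In particular, one cannot always make $G$ bipartite by deleting $k$ vertices, although Reed [11] proved that some bounded number $g(k)$ of deletions suffices.

Dvořák and Pekárek [6] bound $\chi$ in terms of the induced odd cycle packing number, which is at most $d(G)$. As functions of $k$, their bounds are weaker than Folkman's. To my knowledge, $k+2$ was the best known bound even for triangle-free graphs.

### New results

**Theorem 1.** *Every $k$-near-bipartite graph $G$ satisfies*
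$$\chi(G)\le \frac{k+\omega(G)}2+9 .$$

We always have $\omega(G)\le k+2$, and Theorem 1 improves Folkman's bound whenever $\omega(G)\le k-15$. It also shows that large cliques are the only reason for Folkman's bound to be nearly tight: if $\chi(G)\ge k+2-s$, then $\omega(G)\ge k-2s-14$.

The next theorem replaces the term $k$ in Folkman's bound by
$$\chi_k(G)=\max\{\chi(X): X\subseteq V(G),\ |X|\le k\}.$$

**Theorem 2.** *There is an absolute constant $c_0$ such that every $k$-near-bipartite graph $G$ has a set $X$ of at most $k$ vertices with*
$$\chi(G-X)\le 3\log\log(k-|X|+2)+c_0 .$$
*In particular, $\chi(G)\le\chi_k(G)+3\log\log(k+2)+c_0$.*

The doubly logarithmic term is necessary in both assertions.

**Theorem 3.** *For every $k\ge2$ there is a $k$-near-bipartite graph $G$ with*
$$\chi(G)\ge\chi_k(G)+\tfrac12\log\log k-6 .$$

Every graph on at most $k$ vertices is $k$-near-bipartite. Theorem 2 therefore shows that, in every hereditary class, the largest chromatic number of a $k$-near-bipartite member is within $O(\log\log k)$ of the largest chromatic number of a member with at most $k$ vertices. For triangle-free graphs the latter is $\Theta(\sqrt{k/\log k})$ [1, 9]. This gives:

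**Corollary 4.** *The largest chromatic number of a triangle-free $k$-near-bipartite graph is $\Theta(\sqrt{k/\log k})$.*

Finally, the main term in Theorem 1 is optimal, and we determine the order of the next term. Let $M(k,\omega)$ be the largest chromatic number of a $k$-near-bipartite graph with clique number at most $\omega$. Put $\phi(x)=\sqrt{x\log(x+2)}$.

**Corollary 5.** *There are absolute constants $c,c'>0$ such that, for $1\le\omega\le k$,*
$$M(k,\omega)\le \frac{k+\omega}2-c\,\phi(k-\omega)+c' .$$
*If also $\omega\ge c'\phi(k-\omega)$, then*
$$M(k,\omega)\ge \frac{k+\omega}2-c'\phi(k-\omega).$$

## 2. Splitting off a dense part

Since $\alpha$ is subadditive, $\rho$ is superadditive on disjoint sets. Hence
$$d(G-U)\le d(G)-\rho(U)\qquad\text{for every }U\subseteq V(G). \tag{1}$$
The vertex set of an odd cycle has $\rho\ge1$, so $G$ has at most $d(G)$ vertex-disjoint odd cycles. Also, adding a vertex to a graph increases $d$ by at most one.

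In an optimal colouring of a graph $H$, the singleton colour classes form a clique. Therefore
$$2\chi(H)\le |V(H)|+\omega(H). \tag{2}$$

**Lemma 6.** *Every graph $G$ has vertex sets $X_0\subseteq S$ such that:*

* *(a) every nonempty $U\subseteq V(G)\setminus S$ has $\alpha(U)>\frac49|U|$; in particular, $G-S$ has no odd cycle of length at most 9;*
* *(b) $\chi(S\setminus X_0)\le4$;*
* *(c) $|X_0|\le\rho(S)$, with strict inequality if $S\neq\emptyset$.*

*Proof.* Put $\pi(U)=|U|-\frac94\alpha(U)$. Choose $S$ to maximise $\pi(S)$ and, subject to this, to be as large as possible. The function $\pi$ is superadditive on disjoint sets, so $\pi(U)<0$ for every nonempty $U$ disjoint from $S$. This is the inequality in (a). The vertex set of a cycle of length $2p+1\le9$ would violate it, since its independence number is at most $p\le\frac49(2p+1)$.

Let $S_0=S$, and obtain $S_{i+1}$ from $S_i$ by deleting a maximum independent set. From $\pi(S_i)\le\pi(S)$ we get $\alpha(S_i)\ge\frac49(|S_i|-\pi(S))$. Thus
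$$|S_{i+1}|-\pi(S)\le\tfrac59\bigl(|S_i|-\pi(S)\bigr).$$
Take $X_0=S_4$. Then (b) holds, and
$$|X_0|\le\pi(S)+\left(\tfrac59\right)^4\cdot\tfrac94\,\alpha(S)=\pi(S)+\tfrac{625}{2916}\,\alpha(S).$$
Since $\rho(S)=\pi(S)+\frac14\alpha(S)$ and $\frac{625}{2916}<\frac14$, (c) follows. ∎

## 3. Proof of Theorem 1

Let $\mathcal H$ be the class of graphs with no odd cycle of length at most 9. Write $N[A]$ for the set consisting of $A$ and all neighbours of vertices in $A$.

As in [6], we repeatedly remove a shortest odd cycle together with its neighbours. The next lemma shows that in $\mathcal H$ each removal costs only two colours.

**Lemma 7.** *If $C$ is a shortest odd cycle of $H\in\mathcal H$, then*
$$\chi(H)\le\max\{\chi(H-N[C]),1\}+2.$$

*Proof.* We first show that, in any graph $J$,
$$J[N[A]]\text{ is bipartite}\quad\Longrightarrow\quad \chi(J)\le\max\{\chi(J-A),1\}+1. \tag{3}$$
Let $(B_1,B_2)$ be a bipartition of $J[N[A]]$. Colour $J-A$ optimally. Then give every vertex of $B_1$ one new colour, and give every vertex of $A\cap B_2$ colour 1. All neighbours of $A\cap B_2$ lie in $B_1$, so this colouring is proper. This proves (3).

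Let $C$ have length $2p+1$, so $p\ge5$. Partition $V(C)$ into two paths $P_1,P_2$, each of length at most $p$. We claim that the vertices within distance 2 of $P_i$ induce a bipartite graph.

Write $P_i=x_0x_1\cdots$. For each such vertex $u$, fix a path of length $\ell(u)\le2$ from $u$ to a vertex $x_{t(u)}$ of $P_i$. Colour $u$ by the parity of $\ell(u)+t(u)$. A monochromatic edge $uv$ would give a closed walk of odd length
$$\ell(u)+|t(u)-t(v)|+\ell(v)+1\le p+5<2p+1.$$
This walk would contain an odd cycle shorter than $C$. The claim follows.

So, with $A_i=N[P_i]$, the graph $H[N[A_i]]$ is bipartite. Apply (3) to $A_1$ in $H$, and then to $A_2\setminus A_1$ in $H-A_1$. ∎

**Lemma 8.** *Every $H\in\mathcal H$ satisfies $2\chi(H)\le d(H)+11$.*

*Proof.* Shortest odd cycles are induced. By Lemma 7 and induction on $m\ge1$, every $H\in\mathcal H$ with $\chi(H)\ge2m+1$ therefore has a vertex set $U$ inducing a disjoint union of $m$ odd cycles. This set has $\rho(U)=m$ and $\chi(U)=3$.

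Let $D(q)=\inf\{d(H):H\in\mathcal H,\ \chi(H)\ge q\}$. Deleting $U$ and using (1) gives
$$D(q)\ge\left\lfloor\frac{q-1}2\right\rfloor+D(q-3)\qquad(q\ge3). \tag{4}$$
We must show that $D(q)\ge2q-11$. Folkman's theorem gives $D(q)\ge q-2$, which suffices for $q\le9$. Combining it with (4), we obtain
$$\begin{aligned}
D(9)&\ge4+D(6)\ge8, & D(10)&\ge4+D(7)\ge9,\\
D(11)&\ge5+D(8)\ge11, & D(12)&\ge5+D(9)\ge13 .
\end{aligned}$$
For $q\ge13$, (4) gives $D(q)\ge D(q-3)+6$, and induction finishes the proof. ∎

*Proof of Theorem 1.* Take $X_0\subseteq S$ from Lemma 6. If $S\ne\emptyset$, then parts (b) and (c), together with (2), give
$$2\chi(S)\le 8+|X_0|+\omega(G)\le\rho(S)+\omega(G)+7.$$
The resulting bound on $2\chi(S)$ also holds if $S=\emptyset$.

By part (a), $G-S\in\mathcal H$. Lemma 8 and (1) give
$$2\chi(G-S)\le k-\rho(S)+11.$$
Adding the two bounds yields $2\chi(G)\le k+\omega(G)+18$. ∎

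## 4. Proof of Theorem 2

An *odd cycle transversal* is a vertex set whose deletion leaves a bipartite graph. Let $\nu(H)$ be the maximum number of vertex-disjoint odd cycles in $H$.

We first use four colours to colour all but polynomially many vertices. We then shrink the uncoloured set.

### 4.1 Leaving polynomially many vertices

**Proposition 9.** *There is an absolute constant $b\ge1$ with the following property. If $j\ge1$ is an integer and $\nu(H)\le j$, then there is a set $Z\subseteq V(H)$ with $|Z|\le(j+2)^b$ and $\chi(H-Z)\le4$.*

We use two published theorems.

* **Polynomial grid theorem** (Chekuri and Chuzhoy [4]). There is an absolute constant $a$ such that every graph with no $g\times g$ grid minor has treewidth $O(g^a)$.
* **Non-zero paths theorem** (Chudnovsky et al. [5], for the group $\mathbb Z_2$). Give the edges of a graph weights in $\mathbb Z_2$, and let $Y$ be a vertex set. A *$Y$-path* has distinct ends in $Y$ and no other vertex in $Y$. It is *non-zero* if its edge weights sum to 1. Either there are $j+1$ vertex-disjoint non-zero $Y$-paths, or some set of at most $2j$ vertices meets every non-zero $Y$-path.

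In [5] the paths may have internal vertices in $Y$. This makes no difference, because every such non-zero path contains a non-zero $Y$-path in our sense.

We also need an elementary routing fact.

**Lemma 10.** *The $5q^2\times5q^2$ grid has vertices $z_1,\dots,z_q$ with the following property. For every map $s:[q]\to[q]$, there are disjoint connected vertex sets $R_1,\dots,R_q$ with $z_i\in R_{s(i)}$ for all $i$.*

*Proof.* Use a subgrid with coordinates $2q\le x\le2q^2$ and $-2q\le y\le2q$, and put $z_i=(2qi,0)$. Given $s$, choose an integer-valued function $f$ on the columns, with values in $[-2q,-2]$, such that $f(2qi)=-2s(i)$ and $|f(x+1)-f(x)|\le1$. This is possible because consecutive prescribed values differ by less than $2q$.

Let $R_t$ consist of the vertices $(x,f(x)+2t)$ and $(x,f(x)+2t+1)$, over all columns $x$. These sets are disjoint, and $z_i\in R_{s(i)}$. Each is connected, since its pairs of vertices in consecutive columns share a row. ∎

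*Proof of Proposition 9.* Let $T$ be a minimum odd cycle transversal of $H$. Put $q=3j+1$ and $\ell=5q^2$.

**Claim.** $H[T]$ has no $(j+1)\ell\times(j+1)\ell$ grid minor.

Suppose it has one. We find a smaller transversal by an exchange argument in the spirit of [12].

The grid contains $j+1$ disjoint $\ell\times\ell$ subgrids. Since $\nu(H)\le j$, for one of them the union $W\subseteq T$ of its branch sets induces a bipartite graph. Let $\sigma:W\to\mathbb Z_2$ be a proper colouring of $H[W]$, and put $\sigma=0$ outside $W$.

Form a set $Y$ of size $q$ by choosing one vertex from the branch set of each vertex $z_i$ given by Lemma 10. By that lemma, any collection of disjoint pairs of vertices of $Y$ can be joined by vertex-disjoint paths in $H[W]$.

Give each edge $uv$ of $H$ the weight $1+\sigma(u)+\sigma(v)\in\mathbb Z_2$. Edges of $H[W]$ have weight 0, and the weight of any cycle is its length modulo 2. Put $J=H-(T\setminus Y)$.

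Suppose $J$ has $j+1$ vertex-disjoint non-zero $Y$-paths. These paths meet $W$ only at their ends, and use no edge of $H[W]$. Joining their pairs of ends by disjoint paths in $H[W]$ gives $j+1$ disjoint odd cycles, which is impossible. Hence some set $U$ with $|U|\le2j$ meets all non-zero $Y$-paths of $J$.

Every odd cycle of $J-U$ meets $Y$, because $J-Y=H-T$ is bipartite. It meets $Y$ exactly once, since otherwise it would split into $Y$-paths, one of which would be non-zero.

Let $C$ and $C'$ be odd cycles of $J-U$ through distinct vertices $y,y'\in Y$, respectively. Suppose they intersect. Follow $C'$ from $y'$ until it first meets $C$, and continue to $y$ along either arc of $C$. This gives two $Y$-paths of $J-U$ with different weights, a contradiction. So $C$ and $C'$ are disjoint.

It follows that the set $Y_0$ of vertices of $Y$ lying on odd cycles of $J-U$ has size at most $j$. Now $(T\setminus Y)\cup U\cup Y_0$ is an odd cycle transversal of $H$ of size at most $|T|-q+3j<|T|$. This contradiction proves the claim.

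By the polynomial grid theorem, $H[T]$ has a tree decomposition with bags of size $(j+2)^{O(1)}$. For each odd cycle of $H[T]$, the nodes whose bags meet it form a subtree. Disjoint subtrees come from disjoint cycles, so at most $j$ of these subtrees are pairwise disjoint. For families of subtrees of a tree, the packing and hitting numbers are equal. Hence some set of at most $j$ nodes meets all these subtrees.

Let $Z$ be the union of the bags at these nodes. Then $|Z|\le(j+2)^{O(1)}$. Both $H[T\setminus Z]$ and $H-T$ are bipartite, so $\chi(H-Z)\le4$. ∎

### 4.2 Shrinking the uncoloured set

The next lemma uses a standard ball-growing argument; compare [8].

**Lemma 11.** *Let $H$ have $n\ge1$ vertices, with $\nu(H)\le j$. For every integer $r\ge1$, the graph $H$ has an odd cycle transversal of size at most*
$$(2r+1)j+\frac{n\ln n}{r+1}.$$

*Proof.* Take a maximal family of disjoint odd cycles of length at most $2r+1$. Put their vertices into the transversal and remove them from the graph. This uses at most $(2r+1)j$ vertices.

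While vertices remain, choose one, and let $B_i$ be the ball of radius $i$ around it in the remaining graph. Since $|B_0|=1$ and $|B_{r+1}|\le n$, some $i\in\{0,\dots,r\}$ satisfies $|B_{i+1}|\le n^{1/(r+1)}|B_i|$. For this $i$,
$$|B_{i+1}\setminus B_i|\le\bigl(1-n^{-1/(r+1)}\bigr)|B_{i+1}|\le\frac{\ln n}{r+1}\,|B_{i+1}|.$$
The set $B_i$ induces a bipartite graph, as no odd cycle of length at most $2r+1$ remains. Put $B_{i+1}\setminus B_i$ into the transversal, remove $B_{i+1}$, and repeat.

No edges join the inner balls chosen in different rounds, so we obtain an odd cycle transversal. The removed balls are disjoint, so summing the displayed inequality gives the size bound. ∎

*Proof of Theorem 2.* Take $X_0\subseteq S$ from Lemma 6. Put $H=G-S$ and $j=k-\rho(S)$. By (1), $\nu(H)\le d(H)\le j$. If $j=0$, then $H$ is bipartite, and $X=X_0$ satisfies $\chi(G-X)\le6$. So assume $j\ge1$, and put
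$$N=(j+2)^b,\qquad L=\log N,\qquad t=\lceil\log L\rceil .$$
We colour most of $H$ in four stages, always using new colours. Throughout, $Z$ denotes the set of uncoloured vertices of $H$. We stop early if $Z$ becomes empty.

*Stage 1.* By Proposition 9, four colours suffice to reach $|Z|\le N$.

*Stage 2.* Suppose $|Z|\le16xjL$, where $x\ge1$. Apply Lemma 11 to $H[Z]$ with $r=\lfloor4L\sqrt x\rfloor$, noting that $\ln|Z|\le L$. With two new colours, we reduce the number of uncoloured vertices to at most
$$12jL\sqrt x+\frac{16xjL^2}{4L\sqrt x}=16\sqrt x\,jL .$$
Start with $x=N$ and do this $t$ times. Since $N^{1/2^t}\le2$, we reach $|Z|\le32jL$.

*Stage 3.* Since $d(H)\le j$, we have $\alpha(Z)\ge(|Z|-j)/2$. Colouring a maximum independent set of $H[Z]$ therefore replaces $|Z|-j$ by at most $(|Z|-j)/2$. After $t+5$ such steps, $|Z|\le2j$.

*Stage 4.* By Lemma 6(a), colouring three more maximum independent sets leaves $|Z|\le(5/9)^3\cdot2j<j/2$.

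Put $X=X_0\cup Z$. By Lemma 6(c),
$$|X|\le\rho(S)+j/2=k-j/2.$$
In particular, $j+2\le(k-|X|+2)^2$. Including the four colours for $S\setminus X_0$, we obtain
$$\begin{aligned}
\chi(G-X)&\le4+4+2t+(t+5)+3\\
&\le3\log\log(j+2)+O(1)\\
&\le3\log\log(k-|X|+2)+O(1).
\end{aligned}$$
This proves the theorem. ∎

## 5. Proof of Theorem 3

Fix an integer $h\ge1$, and put
$$m=4^h,\qquad n=2^m,\qquad r=n/2^{h+1}.$$
Then $r$ is an integer with $4\le r\le n/4$.

### The core

Let $F$ be the graph whose vertices are the $n-1$ nonempty subsets of $[m]$, two being adjacent when they are disjoint. Its independent sets are the intersecting families.

Kleitman [10] proved that a union of $p$ intersecting families of subsets of $[m]$ has at most $2^m-2^{m-p}$ members. (For $p=0$ or $p>m$ this is trivial.) Thus
$$\text{any $p$ independent sets of $F$ leave at least $2^{m-p}-1$ vertices uncovered.}\tag{5}$$

We also have $d(F)\le r$. To see this, let $\mathcal A\subseteq V(F)$. The members of $\mathcal A$ containing a given element form an independent set, so averaging gives $\alpha(\mathcal A)\ge\sum_{A\in\mathcal A}|A|/m$. By symmetry under complementation and the Cauchy–Schwarz inequality,
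$$\rho(\mathcal A)\le\sum_{A\in\mathcal A}\left(1-\frac{2|A|}m\right)\le\frac12\sum_{A\subseteq[m]}\left|1-\frac{2|A|}m\right|\le\frac{n}{2\sqrt m}=r .$$

### The construction

For every triple $(i,t,a)\in\mathbb Z_4\times[r]\times[2n]$, create $n^2$ disjoint *blocks* with *level* $i$, *type* $t$ and *request* $a$. Each block consists of $r$ new vertices, labelled $1,\dots,r$, which inherit its level. In a block of type $t$, the vertex labelled $t$ is the *head*, and the other $r-1$ vertices form the *body*.

Let $W$ be the union of all blocks, so $|W|=8r^2n^3$. Give the vertices of $F$ level 0 and distinct labels from $\{r+1,\dots,2n\}$.

Define $G$ on $V(F)\cup W$ by making two distinct vertices **nonadjacent** exactly in the following cases:

1. They are nonadjacent vertices of $F$.
2. They lie in the same block.
3. They are heads of blocks with the same level and different types.
4. For some $i$ and $a$, one has level $i$ and label $a$, and the other lies in the body of a block with level $i+1$ and request $a$.

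Note that two vertices with the same level and the same label are always adjacent.

Put $k_h=|W|+r$. Then $d(G)\le|W|+d(F)\le k_h$, and $k_h\le n^5$.

### A lower bound on $\chi(G)$

We first show that every independent set $I\not\subseteq V(F)$ has size at most $r$.

If $I$ lies in one level, then it avoids $F$, since vertices of $F$ are adjacent to all block vertices of level 0. Its vertices therefore have distinct labels in $[r]$, and $|I|\le r$.

Otherwise $I$ meets exactly two levels, $i$ and $i+1$, because opposite levels in $\mathbb Z_4$ are completely joined. By rule 4, its vertices of level $i+1$ are body vertices. Being pairwise nonadjacent, they lie in one body. All its vertices of level $i$ have the label requested by that block, so there is only one of them. Again $|I|\le r$.

Now take an optimal colouring of $G$, and let $p$ be the number of colour classes contained in $V(F)$. By (5),
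$$\chi(G)\ge p+\frac{|W|+2^{m-p}-1}r=\frac{|W|}r+p+2^{h+1-p}-\frac1r .$$
We have $2^x\ge x+1$ for every integer $x$, and $|W|/r$ is an integer. It follows that
$$\chi(G)\ge|W|/r+h+2. \tag{6}$$

### An upper bound on $\chi_{k_h}(G)$

Let $X\subseteq V(G)$ have size $k_h$. Call a block *intact* if it is contained in $X$. Call a vertex of $X$ *loose* if it lies in no intact block.

Fewer than $n$ vertices lie outside $X$. So fewer than $n$ blocks are not intact, and there are fewer than $nr+n$ loose vertices.

At each level $i$, split the loose vertices into batches of size $r$, with at most one smaller batch. For a batch $v_1,\dots,v_s$, choose intact blocks $B_1,\dots,B_s$, where $B_t$ has level $i+1$, type $t$, and request equal to the label of $v_t$. Since $n^2\ge n+(nr+n)$, the blocks chosen for all loose vertices can be taken distinct.

The body of $B_t$ together with $v_t$ is an independent set of size $r$. The heads of $B_1,\dots,B_s$ form an independent set of size $s$. Each intact block that was not chosen is itself an independent set of size $r$.

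This partitions $X$ into independent sets, all but at most four of which have size $r$. Hence
$$\chi_{k_h}(G)\le k_h/r+4=|W|/r+5 .$$
Together with (6), this gives $\chi(G)-\chi_{k_h}(G)\ge h-3$.

### General $k$

For $k<2^{20}$, Theorem 3 is trivial, as $\frac12\log\log k-6<0$. Otherwise, take the largest $h\ge1$ with $2^{5\cdot4^h}\le k$. Then $k_h\le k$. Also $\log k<20\cdot4^h$, so $h>\frac12\log\log k-3$.

Obtain $G'$ from $G$ by adding $k-k_h$ universal vertices, that is, vertices adjacent to all others. Then $d(G')\le k$ and $\chi(G')=\chi(G)+k-k_h$.

Any set of at most $k$ vertices of $G'$ can be reduced to a subset of $V(G)$ of size at most $k_h$ by deleting at most $k-k_h$ vertices. So $\chi_k(G')\le\chi_{k_h}(G)+k-k_h$. Therefore
$$\chi(G')-\chi_k(G')\ge h-3\ge\tfrac12\log\log k-6 .$$
This proves Theorem 3. ∎

## 6. Proof of Corollary 5

We use the estimate $R(3,t)=\Theta(t^2/\log t)$ [1, 9] in the following form. There are constants $c_1,c_2>0$ such that every $n$-vertex graph with $\alpha\le2$ has clique number at least $c_1\phi(n)$, and some such graph has clique number at most $c_2\phi(n)$.

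The function $\phi$ is increasing. It is also subadditive, since $\phi(x)/x$ is decreasing.

**Lower bound.** Take a graph on $k-\omega$ vertices with $\alpha\le2$ and clique number $w\le c_2\phi(k-\omega)$. If $c'\ge c_2$, the hypothesis gives $w\le\omega$. Add $\omega-w$ universal vertices. The resulting graph has at most $k$ vertices and clique number $\omega$, and its chromatic number is at least
$$\frac{k-\omega}2+\omega-w\ge\frac{k+\omega}2-c_2\phi(k-\omega).$$

**Upper bound.** We need a refinement of (2). There is a constant $c_3>0$ such that every $n$-vertex graph $H$ with clique number $w$ satisfies
$$n+w-2\chi(H)\ge c_3\,\phi(n-w). \tag{7}$$
This link with Ramsey numbers is known; see Biró, Füredi and Jahanbekam [2]. We include a proof of the form we need.

Remove from $H$ a maximal family of disjoint independent triples, say $p$ of them. The remaining graph $R$ has $\alpha(R)\le2$. Let $\mu$ be the matching number of its complement $\overline R$.

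By the Tutte–Berge formula, there is a set $U$ with $2\mu=|V(R)|+|U|-o$, where $o$ is the number of odd components of $\overline R-U$. Since $\chi(R)\le|V(R)|-\mu$, we get
$$2\chi(H)\le n-p-|U|+o .$$

Let the components of $\overline R-U$ have vertex sets $V_i$. Put $n_i=|V_i|$ and $w_i=\omega(H[V_i])$. Distinct sets $V_i$ are completely joined in $H$, so $w\ge\sum_i w_i$. We have $w_i=1$ when $n_i=1$, and $w_i\ge2$ when $n_i\ge3$. Consequently,
$$\begin{aligned}
n+w-2\chi(H)&\ge p+|U|+\sum_i w_i-o\\
&\ge p+|U|+\frac12\sum_{n_i\ge2}w_i\\
&\ge p+|U|+\frac{c_1}2\sum_{n_i\ge2}\phi(n_i).
\end{aligned}$$
On the other hand, $n-w\le3p+|U|+\sum_{n_i\ge2}n_i$. Since $\phi$ is increasing and subadditive, and $\phi(x)\le2x$ for integers $x\ge0$, (7) follows.

Now let $G$ be $k$-near-bipartite with $\omega(G)\le\omega$, and take $X$ from Theorem 2. Apply (7) to $H=G[X]$, with $n=|X|$ and $w=\omega(H)\le\omega$. We obtain
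$$\begin{aligned}
k+\omega-2\chi(G)&\ge(k-n)-6\log\log(k-n+2)-2c_0+c_3\phi(n-w)\\
&\ge\phi(k-n)+c_3\phi(n-w)-O(1)\\
&\ge\min\{1,c_3\}\,\phi(k-\omega)-O(1).
\end{aligned}$$
This is the upper bound. ∎

## 7. The remaining constants

Two constants are not determined here. The best coefficient of $\log\log k$ in Theorem 2 lies between $1/2$ and $3$. The best additive constant in Theorem 1 lies between $2$ and $9$.

For the lower bound of 2, consider the Grötzsch graph. It is triangle-free and has 11 vertices, $\alpha=5$ and $\chi=4$. Triangle-free graphs with independence number $1,2,3$ have at most $2,5,8$ vertices, respectively, so the Grötzsch graph is 2-near-bipartite. Adding $k-2$ universal vertices gives a $k$-near-bipartite graph with $\omega=k$ and $\chi=k+2=(k+\omega)/2+2$.
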